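\documentclass[12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\tor}{\mathbb{T}}
\newcommand{\su}{\mathfrak{su}(2)}
\newcommand{\la}{\langle}
\newcommand{\pa}{\rangle}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\pf}{{\bf Proof. }}
\newtheorem{theo}{\indent Theorem}[section]
\newtheorem{lem}[theo]{\indent Lemma}
\newtheorem{cor}[theo]{\indent Corollary}
\newtheorem{df}{\indent Definition}

\begin{document}

\title{\bf On the spectrum of $SU(2)$--cocycles\\ of nonzero degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fr\k{a}czek attached a degree to every $C^1$--cocycle
$\varphi:\tor\to SU(2)$ over an irrational rotation. He proved that if the
degree is nonzero, then the skew product
\[(x,g)\mapsto(x+\alpha,g\,\varphi(x))\]
is not ergodic and its ergodic components are circle extensions. For
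$C^2$--cocycles satisfying two further conditions he found a Lebesgue
component of countable multiplicity in the spectrum. We give a short
elementary proof of this theorem. The main step is a telescoping identity
which writes Lebesgue measure as a sum of spectral measures. It makes both
further conditions unnecessary and shows that the whole continuous spectrum
is Lebesgue. We also give a short proof that the degree of a $C^1$--cocycle
is an integer multiple of $2\pi$.
\end{abstract}

\section{Introduction}

Let $\tor=\mathbb{R}/\mathbb{Z}$ carry Lebesgue measure $\lambda$, let $S^1$
be the unit circle in $\mathbb{C}$, and write $e(x)=\exp 2\pi ix$. Fix an
irrational $\alpha$ and put $Tx=x+\alpha$. A {\em cocycle} is a measurable
map $\varphi$ from $\tor$ to a compact group $G$. Its iterates are determined
by $\varphi^{(1)}=\varphi$ and
\[\varphi^{(m+n)}(x)=\varphi^{(m)}(x)\,\varphi^{(n)}(T^mx),
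\qquad m,n\in\mathbb{Z}.\]
The {\em skew product} $T_\varphi(x,g)=(Tx,g\,\varphi(x))$ preserves the
product of $\lambda$ and Haar measure. If
$\delta(x)=p(x)^{-1}\varphi(x)\,p(Tx)$ a.e.\ for a measurable $p:\tor\to G$,
we say that $\delta$ is {\em cohomologous} to $\varphi$ with transfer
function $p$. Then $(x,g)\mapsto(x,g\,p(x))$ is an isomorphism from
$T_\varphi$ to $T_\delta$.

For $G=S^1$, A.~Iwanik, M.~Lema\'nczyk and D.~Rudolph \cite{ILR} showed that a
$C^2$--cocycle of nonzero topological degree has countable Lebesgue spectrum
on the orthocomplement of $L^2(\tor)$, the space of functions of $x$ alone.
For $G=SU(2)$, K.~Fr\k{a}czek \cite{Fr1} defined a degree $d(\varphi)$ by
means of the functions $A_n=D\varphi^{(n)}(\varphi^{(n)})^{-1}$, where
$D=d/dx$. His main theorem (\cite[Theorems 2.4, 5.3 and 6.1]{Fr1}) says that
for a $C^1$--cocycle with $d(\varphi)\neq0$:
\begin{itemize}
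\item[(a)] $\varphi$ is cohomologous to a diagonal cocycle
$\diag(\gamma,\bar\gamma)$, so $T_\varphi$ is not ergodic;
\item[(b)] $T_\gamma$ is ergodic, and mixing on the orthocomplement of
$L^2(\tor)$;
\item[(c)] if $\varphi$ is $C^2$, if $A_n/n$ converges uniformly, and if
$DA_n/n$ is bounded in $L^1$, then the spectra of $T_\varphi$ and $T_\gamma$
have Lebesgue components of countable multiplicity.
\end{itemize}
The proof of (c) in \cite{Fr1} estimates the decay of correlations in the
even-dimensional irreducible representations of $SU(2)$. R.~Tiedra de Aldecoa
\cite{Ti1,Ti2} obtained results of this type for more general bases and
groups from Mourre's commutator theory. The criterion in \cite{Ti2} also
assumes uniform convergence of $A_n/n$, together with differentiability of
the limit. Such assumptions are made because $\gamma$ and the transfer
function are a priori only measurable. For $C^\infty$--cocycles over
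Diophantine rotations they can be chosen smooth, by renormalization and KAM
arguments (see \cite{Kr,Fr2,Ka}).

Our purpose is to prove (a)--(c) using only Fourier series, the mean ergodic
theorem and the spectral theorem. For (a) we keep Fr\k{a}czek's argument.
Statement (b) follows from one estimate on translates of $\gamma^{(n)}$. For
(c) we estimate no correlations. We show by an exact computation that
Lebesgue measure is a sum of spectral measures, and in this computation the
transfer function appears only as a bounded factor. As a result (c) holds for
{\em every} $C^2$--cocycle of nonzero degree over {\em every} irrational
rotation (Theorem~\ref{main} and Corollary~\ref{last}). The results of
\cite{Fr1} on the two-dimensional torus are not considered here.

The idea behind the computation comes from operator theory, where a
trace-class commutator of nonzero trace is known to force absolutely
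continuous spectrum. See J.~W.~Helton and R.~Howe \cite{HH} and, for a
unitary operator and a projection, J.~Asch, O.~Bourget and A.~Joye
\cite[Theorem 2.1]{ABJ}. The function $K$ of Lemma~\ref{kernel} is the kernel
of $P-\varphi P\varphi^{-1}$, where $P$ is the Riesz projection. For $SU(2)$
this operator has trace zero, so we take the trace along an invariant line
instead. No result from these papers is used below.

\section{Degree and diagonal form}

The material of this section is due to Fr\k{a}czek \cite{Fr1}, and we include
the proofs. The scalar product $\la\cdot,\cdot\pa$ on $\mathbb{C}^2$ is linear
in the first variable, and $\|B\|$ is the operator norm of a matrix $B$. A
matrix $B\in\su$ has eigenvalues $\pm i\|B\|$. Hence
$\|B\|^2=-\frac12\operatorname{tr}B^2$, and $L^2(\tor,\su)$ is a real Hilbert
space.

Let $\varphi:\tor\to SU(2)$ be of class $C^1$ and put
$A=A_1=D\varphi\,\varphi^{-1}$. The formula
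$UF=\varphi\,(F\circ T)\,\varphi^{-1}$ defines an isometry of
$L^2(\tor,\su)$. The product rule gives $A_{n+1}=A+UA_n$, so
$A_n=\sum_{j=0}^{n-1}U^jA$. By the mean ergodic theorem,
\begin{equation}\label{psi}
\frac1nA_n\to\psi\ \text{ in }L^2(\tor,\su),\qquad\text{where }U\psi=\psi.
\end{equation}
The function $\|\psi(x)\|$ is $T$--invariant and therefore a.e.\ constant.

\begin{df}
{\em This constant is the} degree {\em $d=d(\varphi)$ of $\varphi$.}
\end{df}

\begin{theo}\label{diagonal}
If $d\neq0$, there are Borel maps $u:\tor\to\mathbb{C}^2$ and
$\gamma:\tor\to S^1$ with $|u(x)|=1$ for all $x$ and
\begin{equation}\label{eigen}
\psi(x)u(x)=id\,u(x),\qquad \varphi(x)u(Tx)=\gamma(x)u(x)
\end{equation}
for a.e.\ $x$. The cocycle $\varphi$ is cohomologous to
$\delta=\diag(\gamma,\bar\gamma)$, and $T_\varphi$ is isomorphic to the product
of $T_\gamma$ and the identity map of the sphere $S^2$. In particular,
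$T_\varphi$ is not ergodic.
\end{theo}

\pf
The eigenvalue $id$ of $\psi(x)$ is simple. Choose a unit eigenvector $u(x)$
measurably, for instance by normalizing the first nonzero column of
$\psi(x)+id\,I$. Since $\psi(x)\varphi(x)=\varphi(x)\psi(Tx)$, the unit vector
$\varphi(x)u(Tx)$ lies in the same eigenspace as $u(x)$. This defines
$\gamma$ and gives (\ref{eigen}).

Let $p(x)\in SU(2)$ have first column $u(x)$. The matrix
$p(x)^{-1}\varphi(x)p(Tx)\in SU(2)$ has first column $(\gamma(x),0)$, so it
equals $\delta(x)$. Finally, let $H$ be the diagonal subgroup. A Borel section
of $SU(2)\to SU(2)/H=S^2$ identifies $SU(2)$ with $S^2\times S^1$ as a measure
space. In these coordinates $T_\delta$ is the map
$(x,\omega,z)\mapsto(Tx,\omega,z\gamma(x))$. $\blacksquare$

\vspace{2ex}

It does not matter which diagonal form of $\varphi$ we study. Suppose that
another transfer function $p_1$ leads to $\diag(\gamma_1,\bar\gamma_1)$. Then
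the first column $(v,w)$ of $p^{-1}p_1$ satisfies
$\gamma\,(v\circ T)=\gamma_1v$ and $\bar\gamma\,(w\circ T)=\gamma_1w$. By
ergodicity $|v|$ and $|w|$ are constant, and one of them is nonzero. So
$\gamma_1$ is cohomologous to $\gamma$ or to $\bar\gamma$.

From now on we assume $d\neq0$ and keep $u$ and $\gamma$ fixed. We also fix a
$T$--invariant set $X_0$ of full measure on which (\ref{eigen}) holds. Since
$\varphi(x)^{-1}u(x)=\overline{\gamma(x)}\,u(Tx)$ on $X_0$, we have
$\la(UF)u,u\pa=\la Fu,u\pa\circ T$ a.e. Thus the continuous functional
$F\mapsto\int_\tor\la Fu,u\pa\,d\lambda$ is $U$--invariant, and by (\ref{psi})
it takes the same value at $A$ and at $\psi$. That is,
\begin{equation}\label{mean}
\int_\tor\la A(x)u(x),u(x)\pa\,dx=id.
\end{equation}

\section{Facts from spectral theory}

Let $V$ be a unitary operator on a separable Hilbert space $\mathcal H$. For
$f,g\in\mathcal H$, the spectral theorem gives a complex measure
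$\sigma_{f,g}$ on $\tor$ with
\[\int_\tor e(nx)\,d\sigma_{f,g}(x)=(V^nf,g),\qquad n\in\mathbb{Z}.\]
Its total variation is at most $\|f\|\|g\|$, and it is absolutely continuous
with respect to the maximal spectral type of $V$. The space $\mathcal H$ is
the orthogonal sum of the invariant subspaces $\mathcal H_{ac}$ and
$\mathcal H_s$, on which $\sigma_{f,f}$ is respectively absolutely continuous
and singular with respect to $\lambda$. We call $V$ {\em mixing} if
$(V^nf,g)\to0$ for all $f,g$. We say that $V$ has {\em Lebesgue spectrum} if
its maximal spectral type is that of $\lambda$. An orthogonal sum of countably
infinitely many such operators has {\em countable Lebesgue spectrum}, i.e.\
Lebesgue spectrum of uniform infinite multiplicity.

The Koopman operator of $T_\gamma$ preserves the subspaces
$\{f(x)z^k:f\in L^2(\tor)\}$ of $L^2(\tor\times S^1)$. Hence it is the
orthogonal sum, over $k\in\mathbb{Z}$, of the operators $V_k$ on $L^2(\tor)$
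given by
\[V_k^nf(x)=(\gamma^{(n)}(x))^kf(T^nx),\qquad n\in\mathbb{Z}.\]
The orthocomplement of the functions of $x$ alone corresponds to $k\neq0$. The
next lemma is a part of Helson's purity law \cite{He}.

\begin{lem}\label{purity}
For each $V_k$, either $\mathcal H_s=\{0\}$ or $\mathcal H_{ac}=\{0\}$.
\end{lem}

\pf
Let $Mf(x)=e(x)f(x)$. Since $V_kM=e(\alpha)MV_k$, the measure $\sigma_{Mf,Mf}$
is a translate of $\sigma_{f,f}$. Hence $M\mathcal H_s=\mathcal H_s$. If
$f\in\mathcal H_s$ and $g\in\mathcal H_{ac}$, it follows that
$(M^jV_k^nf,g)=0$ for all $j,n\in\mathbb{Z}$. So all Fourier coefficients of
the integrable function $(V_k^nf)\bar g$ vanish, and $f(T^nx)g(x)=0$ a.e.\ for
every $n$. By the ergodicity of $T$, either $f=0$ or $g=0$. $\blacksquare$

\section{Ergodicity and mixing}

Although $\gamma$ is only measurable, at scale $1/n$ the function
$\gamma^{(n)}$ behaves like an exponential of frequency $dn$.

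\begin{lem}\label{shift}
For every $C>0$,
\[\lim_{n\to\infty}\ \sup_{|h|\leq C/n}\
\int_\tor|\gamma^{(n)}(x+h)-e^{idnh}\gamma^{(n)}(x)|\,dx=0.\]
\end{lem}

\pf
Iterating (\ref{eigen}) gives
$\gamma^{(n)}(x)=\la\varphi^{(n)}(x)u(T^nx),u(x)\pa$ a.e. We translate the
smooth factor only, and put
\[\Gamma(x,t)=\la\varphi^{(n)}(x+t)\,u(T^nx),u(x)\pa.\]
Then $\Gamma(\cdot,0)=\gamma^{(n)}$ and
\begin{equation}\label{one}
\|\gamma^{(n)}(\cdot+h)-\Gamma(\cdot,h)\|_{L^1}\leq2\|u(\cdot+h)-u\|_{L^1}.
\end{equation}
As $\psi(x)$ is skew-Hermitian, (\ref{eigen}) gives
$\la\psi(x)w,u(x)\pa=id\,\la w,u(x)\pa$ for every $w\in\mathbb{C}^2$.
Therefore
\[\partial_t\Gamma(x,t)-idn\,\Gamma(x,t)=
\la(A_n(x+t)-n\psi(x))\,\varphi^{(n)}(x+t)\,u(T^nx),u(x)\pa,\]
and so $|\partial_t(e^{-idnt}\Gamma(x,t))|\leq\|A_n(x+t)-n\psi(x)\|$.
Integrating in $t$ from $0$ to $h$, and then in $x$, we get for $|h|\leq C/n$
\begin{equation}\label{two}
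\|\Gamma(\cdot,h)-e^{idnh}\gamma^{(n)}\|_{L^1}\leq
C\Big(\Big\|\frac1nA_n-\psi\Big\|_{L^1}
+\sup_{|t|\leq C/n}\|\psi(\cdot+t)-\psi\|_{L^1}\Big).
\end{equation}
The right-hand sides of (\ref{one}) and (\ref{two}) tend to zero uniformly in
$|h|\leq C/n$, by (\ref{psi}) and the continuity of translation in $L^1$.
$\blacksquare$

\begin{theo}\label{mixing}
If $\varphi$ is a $C^1$--cocycle of nonzero degree, then $V_k$ is mixing for
every $k\neq0$. Consequently $T_\gamma$ is ergodic, and it is mixing on the
orthocomplement of $L^2(\tor)$.
\end{theo}

\pf
As in the classical proof of the Riemann--Lebesgue lemma, we translate by half
a period. By density we may take $f$ and $g$ continuous. Put $h=\pi/(kdn)$, so
that $(e^{idnh})^k=-1$. By Lemma~\ref{shift} and the inequality
$|z^k-w^k|\leq|k||z-w|$ on $S^1$,
\[(V_k^nf,g)=\int_\tor(\gamma^{(n)}(x+h))^kf(T^nx+h)\overline{g(x+h)}\,dx
=-(V_k^nf,g)+o(1).\]
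Hence $(V_k^nf,g)\to0$. In particular $V_k$ has no nonzero invariant vector
for $k\neq0$. The invariant vectors of $V_0$ are the constants, so $T_\gamma$
is ergodic. $\blacksquare$

\vspace{2ex}

By Theorems~\ref{diagonal} and~\ref{mixing}, the ergodic components of
$T_\varphi$ are copies of $T_\gamma$. The ergodicity of $T_\gamma$ also means
that the group of essential values of the diagonal form $\delta$ is the whole
maximal Abelian subgroup $H$. This is the statement on essential values in
\cite{Fr1}, which, as $SU(2)$ is not Abelian, is understood up to cohomology.

\section{Spectral analysis of $C^2$--cocycles}

In this section $\varphi$ is of class $C^2$. Let $\mathcal A$ be the set of
functions on $\tor\times\tor$ that can be written, at every point, as
\begin{equation}\label{algebra}
F(x,y)=\sum_{j=1}^\infty f_j(y)\overline{g_j(x)},\qquad
\sum_{j=1}^\infty\sup|f_j|\,\sup|g_j|<\infty,
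\end{equation}
with bounded Borel functions $f_j,g_j$. This set is closed under sums and
products, and it contains all bounded Borel functions of $x$ alone or of $y$
alone. We begin with the usual expansion of a divided difference (compare
\cite{Pe}).

\begin{lem}\label{kernel}
There is a $2\times2$ matrix function $K$ with entries in $\mathcal A$ such
that, for all $x,y\in\tor$,
\[(e(y-x)-1)\,K(x,y)=\varphi(y)\varphi(x)^{-1}-I,\qquad
K(x,x)=\frac{A(x)}{2\pi i}.\]
\end{lem}

\pf
Write $\varphi(x)=\sum_{m\in\mathbb{Z}}c_me(mx)$. Since $D^2\varphi\in L^2$,
the Cauchy--Schwarz inequality gives $\sum_m|m|\|c_m\|<\infty$. Let
$E_m(t)=\sum_{l=0}^{m-1}e(lt)$ for $m\geq0$ and
$E_m(t)=-\sum_{l=m}^{-1}e(lt)$ for $m<0$. Then
$(e(t)-1)E_m(t)=e(mt)-1$ and $E_m(0)=m$, so
\[K(x,y)=\sum_{m\in\mathbb{Z}}e(mx)\,E_m(y-x)\,c_m\,\varphi(x)^{-1}\]
satisfies both identities. Its $m$th term is a sum of $|m|$ products of a
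character $e(ly)$ and a matrix function of $x$ of norm $\|c_m\|$. Hence the
entries of $K$ belong to $\mathcal A$. $\blacksquare$

\begin{lem}\label{identity}
For every $k\geq1$ there are $f_j,g_j\in L^2(\tor)$ with
$\sum_j\|f_j\|\|g_j\|<\infty$ and
\[\sum_{j=1}^\infty(V_k^nf_j,g_j)=
\begin{cases}kd/2\pi&\text{for }n=0,\\ 0&\text{for }n\neq0.\end{cases}\]
\end{lem}

\pf
Define three elements of $\mathcal A$ by
\begin{gather*}
r(x,y)=\la u(x),u(y)\pa,\qquad
s(x,y)=\la\varphi(x)^{-1}u(x),\varphi(y)^{-1}u(y)\pa,\\
F(x,y)=\la K(x,y)u(x),u(y)\pa\sum_{l=0}^{k-1}s(x,y)^l\,r(x,y)^{k-1-l}.
\end{gather*}
Lemma~\ref{kernel} gives $(e(y-x)-1)\la K(x,y)u(x),u(y)\pa=s(x,y)-r(x,y)$.
Moreover $r(x,x)=s(x,x)=1$. Therefore
\begin{equation}\label{F}
(e(y-x)-1)F(x,y)=s(x,y)^k-r(x,y)^k,\qquad
F(x,x)=\frac{k}{2\pi i}\la A(x)u(x),u(x)\pa.
\end{equation}
Expand $F$ as in (\ref{algebra}). The series converges uniformly, so
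\[b_n:=\sum_{j=1}^\infty(V_k^nf_j,g_j)=
\int_\tor(\gamma^{(n)}(x))^kF(x,T^nx)\,dx.\]
By (\ref{F}) and (\ref{mean}), $b_0=kd/2\pi$.

Now let $n\neq0$ and put $w(x)=\gamma^{(n)}(x)\,r(x,T^nx)$. For $x,y\in X_0$,
relation (\ref{eigen}) and the cocycle identity give
\[s(x,y)=\overline{\gamma(x)}\,\gamma(y)\,r(Tx,Ty),\qquad
\gamma^{(n)}(Tx)=\gamma^{(n)}(x)\,\overline{\gamma(x)}\,\gamma(T^nx).\]
Taking $y=T^nx$, we obtain $w(Tx)=\gamma^{(n)}(x)\,s(x,T^nx)$ on $X_0$. Hence,
by (\ref{F}),
\[(e(n\alpha)-1)\,b_n=\int_\tor\big(w(Tx)^k-w(x)^k\big)\,dx=0.\]
Since $\alpha$ is irrational, $b_n=0$. $\blacksquare$

\begin{theo}\label{main}
If $\varphi:\tor\to SU(2)$ is a $C^2$--cocycle of nonzero degree, then $V_k$
has Lebesgue spectrum for every $k\neq0$. Consequently $T_\gamma$ has
countable Lebesgue spectrum on the orthocomplement of $L^2(\tor)$.
\end{theo}

\pf
Let $k\geq1$ and take $f_j,g_j$ from Lemma~\ref{identity}. The series
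$\sum_j\sigma_{f_j,g_j}$ converges in total variation. Comparing Fourier
coefficients, we find
\[\sum_{j=1}^\infty\sigma_{f_j,g_j}=\frac{kd}{2\pi}\,\lambda.\]
As $d\neq0$, it follows that $\lambda\ll\sigma$, where $\sigma$ is the maximal
spectral type of $V_k$. In particular $\sigma$ is not singular, so
$\sigma\ll\lambda$ by Lemma~\ref{purity}. Thus $V_k$ has Lebesgue spectrum. So
does $V_{-k}$, because the map $f\mapsto\bar f$ intertwines $V_k$ with
$V_{-k}$ and reflects spectral measures. $\blacksquare$

\vspace{2ex}

By Theorem~\ref{diagonal}, the Koopman operator of $T_\varphi$ is an
orthogonal sum of countably many copies of that of $T_\gamma$. Since $V_0$ has
discrete spectrum, we obtain the following.

\begin{cor}\label{last}
If $\varphi:\tor\to SU(2)$ is a $C^2$--cocycle of nonzero degree, then
$T_\varphi$ has countable Lebesgue spectrum on the orthocomplement of its
eigenfunctions. $\blacksquare$
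\end{cor}

Theorem~\ref{main} and Corollary~\ref{last} contain (c), and also
\cite[Corollary 6.5]{Fr1}, where a transfer function of bounded variation is
assumed.

\section{Values of the degree}

In \cite{Fr1} the degree of a $C^2$--cocycle is shown to be a multiple of
$2\pi$ when $\alpha$ is the golden ratio, by Rychlik's renormalization
\cite{Ry}. This was extended to all irrational $\alpha$ in \cite{Fr2}, and to
other compact groups in \cite{Ka}. Renormalization is based on the commutation
of the iterates belonging to two consecutive convergents of $\alpha$. Once
Lemma~\ref{shift} is available, this relation alone gives the result.

\begin{theo}
For every irrational $\alpha$ and every $C^1$--cocycle
$\varphi:\tor\to SU(2)$, we have $d(\varphi)\in2\pi\mathbb{Z}$.
\end{theo}

\pf
We may assume $d\neq0$. Let $m/q$ and $m'/q'$, with $q<q'$, be consecutive
convergents of $\alpha$, and put $\beta=q\alpha-m$, $\beta'=q'\alpha-m'$. Then
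\[q'|\beta|\leq1,\qquad q|\beta'|\leq1,\qquad
q\beta'-q'\beta=q'm-qm'=\pm1.\]
Computing $\gamma^{(q+q')}$ in two ways, we get
\[\frac{\gamma^{(q')}(x+\beta)}{\gamma^{(q')}(x)}=
\frac{\gamma^{(q)}(x+\beta')}{\gamma^{(q)}(x)}.\]
Let $q\to\infty$. By Lemma~\ref{shift}, the $L^1$--distance from the left-hand
side to the constant $e^{idq'\beta}$ tends to zero, and so does the distance
from the right-hand side to $e^{idq\beta'}$. Hence
$|e^{id}-1|=|e^{idq\beta'}-e^{idq'\beta}|\to0$, that is, $e^{id}=1$.
$\blacksquare$

\end{document}
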